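\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\op}[1]{\mathcal{#1}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\sh}[1]{{#1}^{\sharp}}
\newcommand{\tm}{\tilde{m}}
\DeclareMathOperator{\imagpart}{Im}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{A short proof of small data global existence for\\
quadratic derivative nonlinear Schr\"odinger systems\\
in two space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}\
We give a short, self-contained proof of the theorem of Sakoda and Sunagawa on
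global existence and $O(t^{-1})$ decay for gauge invariant systems of quadratic
derivative Schr\"odinger equations on $\R^2$. Gauge invariance forces the first
order terms of the linearized system to couple only components with different
masses, so an explicit change of unknown removes the loss of derivatives.
No smoothing estimate is used, the profile equation is never differentiated,
and the data need to be small only in $H^{11}\cap H^{0,2}$.\\

\noindent{\bf Key Words:}\
Derivative nonlinear Schr\"odinger systems; gauge invariance; normal form;
time decay.\\

\noindent{\bf 2020 Mathematics Subject Classification:}\
35Q55, 35B40

\section{Introduction}
We are concerned with small solutions of the initial value problem
\begin{equation}\label{NLS}
\left\{\begin{array}{ll}
\op{L}_{m_j}u_j=F_j(u,\pa_xu), & t>0,\ x\in\R^2,\\
u_j(0,x)=\varphi_j(x), & x\in\R^2,
\end{array}\right.
\qquad j=1,\dots,N.
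\end{equation}
Here $\op{L}_m=i\pa_t+\frac1{2m}\Delta$, the masses $m_j$ are non-zero real
numbers, and $u=(u_j)$ takes values in $\C^N$. Each $F_j$ is a homogeneous
polynomial of degree two in $u$, $\pa_xu$ and their complex conjugates.

The problem has two difficulties. Free waves on $\R^2$ decay like $t^{-1}$,
which just fails to be integrable, and the derivatives in $F$ cause a loss in
the usual energy estimate. For nonlinearities without derivatives, global
existence and decay were obtained by Hayashi--Li--Naumkin \cite{HLN} and
Li \cite{Li} under a resonance relation between the masses and an algebraic
condition on the coefficients (see also \cite{KLS}).
Ikeda--Katayama--Sunagawa \cite{IKS} treated derivative nonlinearities under a
null condition. Sakoda--Sunagawa \cite{SS} proved a theorem which contains both
cases, and which applies to the laser-plasma model of Colin--Colin \cite{CC}
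with resonant masses. Later Katayama--Sakoda \cite{KS}, and then Katayama and
Masaki, studied the asymptotic behavior under a weaker condition on the
associated ordinary differential equation. We know these two works through the
account of Masaki--Uriya \cite{MU}, and we do not address their more general
results.

The proof in \cite{SS} recovers the lost derivative by a smoothing estimate.
This rests on operators built from Hilbert transforms and on two lemmas taken
from \cite{IKS}, and it requires spatial weights on the coefficients. The
operator $\op{J}_m=x+\frac{it}{m}\nabla$ is applied up to five times. To control
the resulting products, the equation for the profile is differentiated three
times, and an induction on the number of $\op{J}_m$'s is combined with a case
analysis of the indices.

Our purpose is to prove the same theorem without these steps. We rely on two
observations.
\begin{itemize}
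\item[(i)] In a gauge invariant quadratic term, the masses of the two factors
add up to the mass of the equation. No mass is zero, so \emph{each factor has a
mass different from that of the equation}. The first order part of the
linearized system is therefore off-diagonal, and an explicit operator of order
$-1$ removes it. The resulting energy inequality contains no weights, and it
also yields the local theory.
\item[(ii)] It is then enough to estimate $u$ in $H^{11}$ and $\op{J}_m^2u$ in
$L^2$. The only delicate product is $(\op{J}_m\pa_xu)^2$, and the
Gagliardo--Nirenberg inequality, applied to dyadic pieces of $u$, bounds it with
the sharp decay rate.
\end{itemize}

The tools themselves are not new. The change of unknown in (i) is a linear
normal form in the spirit of Shatah \cite{Sh}. It is the device used to decouple
$u$ from $\overline u$ in scalar equations by Chihara \cite{Ch} and
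Kenig--Ponce--Vega \cite{KPV}. For the local theory of the Colin--Colin model,
the role of distinct dispersion coefficients is known from Hirayama \cite{Hi},
and energies with correction terms were used by Hirayama--Kinoshita--Okamoto
\cite{HKO} and Akase \cite{Ak}. The use of the Gagliardo--Nirenberg inequality
for $\op{J}_m$ is familiar from the case without derivatives
\cite{HLN,Li,KLS}. The reduction to a profile equation goes back to
Hayashi--Naumkin \cite{HN}, and we derive it from an explicit kernel as
Kato--Pusateri \cite{KP} do. The way in which condition ({\bf b}) below acts on
that equation is taken from \cite{SS}. What we add is that gauge invariance
alone makes the normal form available for every system in the class, and that
the estimates then close as in (ii).

\section{Main Result}
We keep the notation of \cite{SS}. Let $I_N=\{1,\dots,N\}$ and
$\sh{I}_N=\{1,\dots,2N\}$. For $z\in\C^N$ put
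$\sh z=(z,\overline z)\in\C^{2N}$, and put $\tm_j=m_j$, $\tm_{N+j}=-m_j$ for
$j\in I_N$. We expand the nonlinearity as
\[
F_j=\sum_{|\alpha|,|\beta|\le1}\ \sum_{k,l\in\sh I_N}
C_{j,k,l}^{\alpha,\beta}(\pa^\alpha\sh u_k)(\pa^\beta\sh u_l),
\]
where $\pa=(\pa_1,\pa_2)$ always refers to $x$, and associate with it the
polynomials
\[
p_j(\xi;Y)=\sum_{|\alpha|,|\beta|\le1}\ \sum_{k,l\in\sh I_N}
C_{j,k,l}^{\alpha,\beta}(i\tm_k\xi)^\alpha(i\tm_l\xi)^\beta\,\sh Y_k\sh Y_l,
\qquad \xi\in\R^2,\ Y\in\C^N.
\]
We write $\jb{z,w}_{\C^N}=\sum_jz_j\overline{w_j}$ and
$\jb x=(1+|x|^2)^{1/2}$. For integers $s\ge0$ we use the norms
$\|\phi\|_{H^s}=\sum_{|\alpha|\le s}\|\pa^\alpha\phi\|_{L^2}$ and
$\|\phi\|_{H^{s,\sigma}}=\|\jb x^\sigma\phi\|_{H^s}$. Finally we set
\[
X=\bigcap_{k=0}^5H^{11-k,k}(\R^2).
\]

\begin{thm}\label{main}
Suppose that
\begin{description}
\item[{\rm({\bf a})}] $C_{j,k,l}^{\alpha,\beta}=0$ whenever
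$m_j\ne\tm_k+\tm_l$;
\item[{\rm({\bf b})}] for some positive Hermitian matrix $H$, we have
$\imagpart\jb{p(\xi;Y),HY}_{\C^N}=0$ for all $\xi\in\R^2$ and $Y\in\C^N$.
\end{description}
Then there are $\eps_0>0$ and $C>0$ with the following property. If
$\varphi\in X$ and
$\eps:=\|\varphi\|_{H^{11}}+\|\varphi\|_{H^{0,2}}\le\eps_0$, then \eqref{NLS}
has a unique solution $u\in C([0,\infty);X)$, and
\[
\|u(t)\|_{W^{3,\infty}}\le\frac{C\eps}{1+t},\qquad
\|u(t)\|_{L^2}\le C\eps\qquad(t\ge0).
\]
\end{thm}

\begin{rmk}
Since $\eps\le\sum_{k=0}^5\|\varphi\|_{H^{11-k,k}}$, this contains
\cite[Theorem~2.1]{SS}, where the whole sum is assumed to be small and the decay
is stated in $L^\infty$.
\end{rmk}

\begin{rmk}
The separation of masses in (i) cannot simply be dropped. Kondo--Okamoto
\cite{KO} show that the Colin--Colin model may have no local solution in Sobolev
spaces when the first order terms couple a certain pair of components with equal
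dispersion. Condition ({\bf a}) excludes this situation.
\end{rmk}

The proof is a single bootstrap on $(1+t)\|u(t)\|_{W^{3,\infty}}$. If this
quantity is small, the energy inequality shows that $\|u\|_{H^{11}}$ and
$\|\op{J}_m^2u\|_{L^2}$ grow at most like $t^{1/40}$. The profile $A(t,\xi)$ of
$u$ then solves $i\pa_tA=t^{-1}p(\xi;A)$ up to an integrable error. By
({\bf b}) it stays bounded, and this gives back the decay of $u$.

\section{Preliminaries}
Besides the Sobolev and Bernstein inequalities, we use two classical estimates
(see \cite[Chapter~13, \S3]{Ta}). They are the Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
\|\pa_a\phi\|_{L^4}^2\le C\|\phi\|_{L^\infty}\|\pa_a^2\phi\|_{L^2},
\qquad\phi\in H^2(\R^2),\ a=1,2,
\end{equation}
and Moser's inequality
\begin{equation}\label{Moser}
\|(\pa^\beta\phi)(\pa^\gamma\psi)\|_{L^2}
\le C\bigl(\|\phi\|_{L^\infty}\|\psi\|_{H^s}
+\|\phi\|_{H^s}\|\psi\|_{L^\infty}\bigr),\qquad|\beta|+|\gamma|\le s.
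\end{equation}

\subsection{The free evolution group and the operator $\Gamma_m$}
For $m\ne0$ let $\op{U}_m=\op{U}_m(t)=e^{it\Delta/2m}$, and let $\op{F}_m$ be
the scaled Fourier transform. Both are unitary on $L^2$, and for $t>0$ they are
given by
\[
\op{U}_m\phi(x)=\frac m{2\pi it}\int e^{\frac{im|x-y|^2}{2t}}\phi(y)\,dy,
\qquad
\op{F}_m\phi(\xi)=\frac m{2\pi i}\int e^{-imy\cdot\xi}\phi(y)\,dy.
\]
We have $\op{F}_m\pa^\alpha=(im\xi)^\alpha\op{F}_m$ and
$\overline{\op{F}_m\op{U}_m^{-1}\phi}=\op{F}_{-m}\op{U}_{-m}^{-1}\overline\phi$.
In place of $\op{J}_m$ we use $\Gamma_m=m\op{J}_m$, whose components are
\begin{equation}\label{Gamma}
\Gamma_{m,a}=mx_a+it\pa_a=\op{U}_m\,mx_a\,\op{U}_m^{-1}
=it\,e^{\frac{im|x|^2}{2t}}\,\pa_a\,e^{-\frac{im|x|^2}{2t}}.
\end{equation}
They commute with $\op{L}_m$ and satisfy
\begin{equation}\label{Leib}
\Gamma_{m'+m'',a}(\phi\psi)=(\Gamma_{m',a}\phi)\psi+\phi\,\Gamma_{m'',a}\psi,
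\qquad[\Gamma_{m,a},\pa_b]=-m\delta_{ab}.
\end{equation}
We abbreviate $\|\phi\|_*=\|\jb x^{1/5}\phi\|_{L^1}$.

\begin{lem}\label{asym}
Let $t>0$, and let $\phi,\psi\in L^2$ have finite norm $\|\cdot\|_*$. Then
\begin{equation}\label{asym1}
\|\op{U}_m\phi\|_{L^\infty}
\le t^{-1}\|\op{F}_m\phi\|_{L^\infty}+Ct^{-11/10}\|\phi\|_*.
\end{equation}
If $m=m'+m''$ and all three masses are non-zero, then
\begin{equation}\label{asym2}
\bigl\|\op{F}_m\op{U}_m^{-1}\bigl[(\op{U}_{m'}\phi)(\op{U}_{m''}\psi)\bigr]
-t^{-1}(\op{F}_{m'}\phi)(\op{F}_{m''}\psi)\bigr\|_{L^\infty}
\le Ct^{-11/10}\|\phi\|_*\|\psi\|_*.
\end{equation}
\end{lem}

\begin{proof}
We have $|\op{U}_m\phi(x)|=t^{-1}|\op{F}_m[e^{im|y|^2/2t}\phi](x/t)|$, so
\eqref{asym1} follows from $|e^{i\theta}-1|\le2|\theta|^{1/10}$.
For \eqref{asym2}, put $c=(m'y+m''z)/m$ and $\mu=m'm''/m$, so that
\[
m'|x-y|^2+m''|x-z|^2=m|x-c|^2+\mu|y-z|^2.
\]
We multiply the two kernels and integrate in the variables $(c,y-z)$, which have
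Jacobian one. This shows that
$(\op{U}_{m'}\phi)(\op{U}_{m''}\psi)=\op{U}_mh$, where $h\in L^1$ is given by
\[
h(c)=\frac{\mu}{2\pi it}\int e^{\frac{i\mu|w|^2}{2t}}
\phi\Bigl(c+\frac{m''}mw\Bigr)\psi\Bigl(c-\frac{m'}mw\Bigr)dw.
\]
Returning to the variables $(y,z)$, we find
\[
\op{F}_mh(\xi)=\frac{m'm''}{(2\pi i)^2t}\iint e^{\frac{i\mu|y-z|^2}{2t}}
e^{-i(m'y+m''z)\cdot\xi}\phi(y)\psi(z)\,dy\,dz.
\]
Replacing the first exponential by $1$ gives
$t^{-1}(\op{F}_{m'}\phi)(\op{F}_{m''}\psi)$, and this exponential differs from
$1$ by at most $Ct^{-1/10}\jb y^{1/5}\jb z^{1/5}$.
\end{proof}

\begin{lem}\label{interp}
Let $E=\|\phi\|_{H^{11}}+\|\phi\|_{H^{0,2}}$ be finite. Then, uniformly in
$t>0$,
\begin{align}
\|\pa^\alpha\phi\|_*&\le CE&&(|\alpha|\le4),\label{int1}\\
\|\Gamma_{m,a}\pa^\alpha\op{U}_m\phi\|_{L^4}^2
&\le C\|\op{U}_m\phi\|_{W^{3,\infty}}E&&(|\alpha|\le1).\label{int2}
\end{align}
\end{lem}

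\begin{proof}
Let $\pa^\alpha\phi=\sum_{\nu=1,2,4,\dots}\phi_\nu$ be the smooth inhomogeneous
Littlewood--Paley decomposition. The multiplier $\phi\mapsto\phi_\nu$ has a
symbol of size $O(\nu^{|\alpha|})$ in $W^{2,\infty}$. Hence Plancherel's theorem
gives
\[
\|\phi_\nu\|_{H^{0,2}}\le C\nu^{|\alpha|}E,\qquad
\|\phi_\nu\|_{L^2}\le C\nu^{|\alpha|-11}E.
\]
If $|\alpha|\le4$, we use the Cauchy--Schwarz inequality inside and outside the
ball of radius $r=\nu^{11/2}$ and get
\[
\|\phi_\nu\|_*\le Cr^{6/5}\|\phi_\nu\|_{L^2}+Cr^{-4/5}\|\phi_\nu\|_{H^{0,2}}
\le C\nu^{-2/5}E.
\]
If $|\alpha|\le1$, we apply \eqref{GN} to $e^{-im|x|^2/2t}\op{U}_m\phi_\nu$.
By \eqref{Gamma} and Bernstein's inequality,
\[
\|\Gamma_{m,a}\op{U}_m\phi_\nu\|_{L^4}^2
\le C\|\op{U}_m\phi_\nu\|_{L^\infty}\|x_a^2\phi_\nu\|_{L^2}
\le C\nu^{-2}\|\op{U}_m\phi\|_{W^{3,\infty}}\cdot\nu E.
\]
Summation of the norms over $\nu$ proves both claims.
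\end{proof}

\subsection{An energy inequality}
From now on we assume ({\bf a}). Put
$M=\diag\bigl(1/(2\tm_j)\bigr)_{j\in\sh I_N}$ and $\op{L}=i\pa_t+M\Delta$.
Since $\op{L}_{-m}\overline\phi=-\overline{\op{L}_m\phi}$, the equations in
\eqref{NLS} and their conjugates form a system
\begin{equation}\label{double}
\op{L}U=Q(U,U)\qquad\text{for }U=\sh u.
\end{equation}
Here $Q$ is a symmetric bilinear map of the form
\[
Q_j(W,V)=\sum_{|\alpha|,|\beta|\le1}\ \sum_{k,l\in\sh I_N}
q_{j,k,l}^{\alpha,\beta}(\pa^\alpha W_k)(\pa^\beta V_l),\qquad j\in\sh I_N,
\]
and $q_{j,k,l}^{\alpha,\beta}=0$ unless $\tm_j=\tm_k+\tm_l$. We can thus write
\begin{equation}\label{g}
Q(W,V)=g_0V+g_1\pa_1V+g_2\pa_2V,
\end{equation}
with matrices $g_a$ which are linear in $(W,\pa W)$. As no $\tm_k$ vanishes,
\begin{equation}\label{off}
(g_a)_{jl}=0\qquad\text{whenever}\quad\tm_j=\tm_l.
\end{equation}

In the next statement, $P$ is either the identity or the projection $P_n$ onto
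the frequencies $|\xi|\le n$. The second case is needed only in the Appendix.

\begin{prp}\label{energy}
Let $W\in C^1([0,T];W^{3,\infty})$ satisfy $\|W(t)\|_{W^{1,\infty}}\le B$ on
$[0,T]$, and put
$\omega(t)=\|W(t)\|_{W^{3,\infty}}+\|\pa_tW(t)\|_{W^{1,\infty}}$. Suppose that
$V,G\in L^\infty(0,T;L^2)$ and
\[
\op{L}V=PQ(W,V)+G.
\]
Then $V\in C([0,T];L^2)$ and
\[
\|V(t)\|_{L^2}\le3\|V(0)\|_{L^2}
+\int_0^t\bigl(C_B\,\omega(\tau)\|V(\tau)\|_{L^2}+3\|G(\tau)\|_{L^2}\bigr)d\tau,
\]
where $C_B$ depends only on $B$, $M$ and $Q$.
\end{prp}

\begin{proof}
For $a=1,2$, define a matrix $b_a$ by
$(b_a)_{jl}=(g_a)_{jl}/(M_{jj}-M_{ll})$ if $\tm_j\ne\tm_l$, and $(b_a)_{jl}=0$
otherwise. By \eqref{off}, we have $Mb_a-b_aM=g_a$. For $\lambda\ge1$ set
\[
\op{T}_a=\pa_a(\lambda^2-\Delta)^{-1},\qquad K=b_1\op{T}_1+b_2\op{T}_2.
\]
The operator $\op{T}_a$ is bounded from $H^{-1}$ to $L^2$ and from $L^2$ to
$H^1$, and its norm on $L^2$ is at most $1/\lambda$. We fix $\lambda$, depending
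on $B$, so that $\|K(t)\|_{L^2\to L^2}\le1/2$. The new unknown is
\[
Z=V+PKV,\qquad\text{and}\qquad
\tfrac12\|V\|_{L^2}\le\|Z\|_{L^2}\le\tfrac32\|V\|_{L^2}.
\]

The equation shows that $V$ is Lipschitz in $t$ with values in $H^{-2}$, hence
weakly continuous in $L^2$. Since $b_a\in C^1([0,T];W^{2,\infty})$, the product
rule is valid in $H^{-1}$ and gives
\[
\op{L}(b_a\op{T}_aV)=b_a\op{T}_a\op{L}V+(Mb_a-b_aM)\Delta\op{T}_aV
+(\op{L}b_a)\op{T}_aV+2M\nabla b_a\cdot\nabla\op{T}_aV.
\]
Because $\Delta\op{T}_a=\lambda^2\op{T}_a-\pa_a$, the second term on the right
equals $\lambda^2g_a\op{T}_aV-g_a\pa_aV$. It cancels the first order part of
\eqref{g}, and we are left with
\[
\op{L}Z=G+P\Bigl[g_0V+K\op{L}V+\sum_{a=1}^2\bigl\{
(\op{L}b_a+\lambda^2g_a)\op{T}_aV+2M\nabla b_a\cdot\nabla\op{T}_aV\bigr\}\Bigr].
\]
All of $g_0$, $g_a$, $\nabla b_a$, $\op{L}b_a$ are bounded by $C\omega$.
Moreover $\|Q(W,V)\|_{H^{-1}}\le C\omega\|V\|_{L^2}$, so that
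$\|K\op{L}V\|_{L^2}\le C_B\omega\|V\|_{L^2}+\frac12\|G\|_{L^2}$. Therefore
\[
\|\op{L}Z\|_{L^2}\le C_B\,\omega\|V\|_{L^2}+\tfrac32\|G\|_{L^2}.
\]
By Duhamel's formula, $Z\in C([0,T];L^2)$ and
$\|Z(t)\|_{L^2}\le\|Z(0)\|_{L^2}+\int_0^t\|\op{L}Z\|_{L^2}d\tau$. This proves the
inequality. Finally $V=(1+PK)^{-1}Z$ is continuous, because $K(t)$ is continuous
in the operator norm.
\end{proof}

To apply the proposition to $V=\pa^\alpha U$ with $|\alpha|\le11$, we write
\begin{equation}\label{Galpha}
\pa^\alpha Q(U,U)=Q(2U,\pa^\alpha U)+G_\alpha.
\end{equation}
By the Leibniz rule, each component of $G_\alpha$ is a linear combination of
products
\begin{equation}\label{prod}
(\pa^\beta U_k)(\pa^\gamma U_l)\quad\text{with}\quad
|\beta|\le|\gamma|\le\max\{|\alpha|,1\},\quad|\beta|+|\gamma|\le13.
\end{equation}
If $|\beta|\le2$, we put the first factor in $L^\infty$. Otherwise we apply
\eqref{Moser}, with $s=9$, to two second derivatives of $U$. In both cases
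\begin{equation}\label{tame}
\|G_\alpha\|_{L^2}\le C\|U\|_{W^{2,\infty}}\|U\|_{H^{11}}.
\end{equation}

\section{A priori estimate and bootstrap argument}
For a solution $u$ on $[0,T]$, we set
\[
D(T)=\sup_{0\le t\le T}(1+t)\|u(t)\|_{W^{3,\infty}}.
\]

\begin{prp}\label{apriori}
Assume {\rm({\bf a})} and {\rm({\bf b})}. There are constants $\eta\in(0,1]$ and
$C_1>0$, independent of $T$, with the following property. If $u\in C([0,T];X)$
solves \eqref{NLS} with $\eps\le1$ and $D(T)\le\eta$, then
\[
\|u(t)\|_{H^{11}}\le C_1\eps(1+t)^{1/40},\qquad
(1+t)\|u(t)\|_{W^{3,\infty}}+\|u(t)\|_{L^2}\le C_1\eps
\]
for $0\le t\le T$.
\end{prp}

\begin{lem}\label{local}
Assume {\rm({\bf a})}. For every $\varphi\in H^{11}$, the problem \eqref{NLS} has
a solution in $C([0,T];H^{11})$, where $T>0$ depends only on an upper bound for
$\|\varphi\|_{H^{11}}$. On any interval $[0,T]$, a solution of this class is
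unique, and it belongs to $C([0,T];X)$ if $\varphi\in X$.
\end{lem}

These are proved in Section~\ref{sec_proof} and in the Appendix, respectively.
Theorem~\ref{main} follows from them at once. Let $u\in C([0,T^*);X)$ be the
maximal solution given by Lemma~\ref{local}. By Sobolev's inequality, we can
choose $\eps_0\le1$ so that $D(0)<\eta$ and $C_1\eps<\eta$. The function $D$ is
continuous, and by Proposition~\ref{apriori} it never takes the value $\eta$.
Hence $D<\eta$ on $[0,T^*)$, and the estimates of the proposition hold on this
whole interval. If $T^*$ were finite, $\|u(t)\|_{H^{11}}$ would be bounded and
Lemma~\ref{local} would extend $u$ beyond $T^*$. Thus $T^*=\infty$. \qed

\section{Proof of Proposition~\ref{apriori}}\label{sec_proof}
In this section, the constants $C$ do not depend on $T$, $\eps$ or
$\eta\in(0,1]$. Let $\Gamma_a$ act on the $j$-th component of $U=\sh u$ as
$\Gamma_{\tm_j,a}$. We define
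\[
f_j(t)=\op{U}_{\tm_j}(t)^{-1}U_j(t)\quad(j\in\sh I_N),\qquad
E(t)=\|f(t)\|_{H^{11}}+\|f(t)\|_{H^{0,2}}.
\]
By \eqref{Gamma}, $E$ is equivalent to
$\|U\|_{H^{11}}+\sum_a\|\Gamma_a^2U\|_{L^2}$, uniformly in $t$, and
$\|\Gamma_aU\|_{L^2}\le CE$. These norms are finite and continuous in $t$
because $u\in C([0,T];X)$. Also $E(0)\le C\eps$.

\subsection{$L^2$-estimates}
By \eqref{Leib} and the relation $\tm_j=\tm_k+\tm_l$, we have
\[
\op{L}\Gamma_a^2U=\Gamma_a^2Q(U,U)=Q(2U,\Gamma_a^2U)+G,
\]
where the components of $G$ are linear combinations of
\[
(\Gamma_a\pa^\alpha U)_k(\Gamma_a\pa^\beta U)_l\quad\text{and}\quad
(\Gamma_aU)_k\,\pa^\beta U_l,\qquad|\alpha|,|\beta|\le1.
\]
We estimate the first product in $L^4\times L^4$ by \eqref{int2}, and the second
in $L^2\times L^\infty$. This gives
$\|G\|_{L^2}\le C\|U\|_{W^{3,\infty}}E$. By \eqref{tame}, the terms $G_\alpha$
obey the same bound.

Now we apply Proposition~\ref{energy} with $P=1$ and $W=2U$, which lies in
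$C^1([0,T];H^9)$. Since $D(T)\le1$, we may take for $B$ a fixed constant, and
\eqref{double} shows that $\omega\le C\|U\|_{W^{3,\infty}}$. Adding the
inequalities for $V=\pa^\alpha U$ $(|\alpha|\le11)$ and $V=\Gamma_a^2U$
$(a=1,2)$, we obtain
\[
E(t)\le C\eps+C_2\eta\int_0^t\frac{E(\tau)}{1+\tau}\,d\tau
\]
with $C_2\ge1$ independent of $\eta$. We fix $\eta=1/(40C_2)$. Gronwall's lemma
yields
\begin{equation}\label{E}
E(t)\le C\eps(1+t)^{1/40}.
\end{equation}
This is the first assertion. By Sobolev's inequality it also gives the second
one for $t\le1$, so it remains to consider $1\le t\le T$.

\subsection{Pointwise estimates}
Let $A_j=\op{F}_{m_j}f_j$ for $j\in I_N$. Then $\op{F}_{\tm_k}f_k=\sh A_k$ for
all $k\in\sh I_N$, and
\[
i\pa_tA_j=\op{F}_{m_j}\op{U}_{m_j}^{-1}F_j.
\]
The right side is continuous in $(t,\xi)$, since $F_j\in C([0,T];L^1)$. We put
$R=i\pa_tA-t^{-1}p(\xi;A)$.

For $|\gamma|\le3$, the function $(im_j\xi)^\gamma\,i\pa_tA_j
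=\op{F}_{m_j}\op{U}_{m_j}^{-1}\pa^\gamma F_j$ is the sum of the terms
\[
C_{j,k,l}^{\alpha,\beta}\binom{\gamma}{\gamma'}
\op{F}_{m_j}\op{U}_{m_j}^{-1}\Bigl[
\bigl(\op{U}_{\tm_k}\pa^{\alpha+\gamma'}f_k\bigr)
\bigl(\op{U}_{\tm_l}\pa^{\beta+\gamma-\gamma'}f_l\bigr)\Bigr],
\qquad\gamma'\le\gamma.
\]
By ({\bf a}), \eqref{asym2} and \eqref{int1}, each of them differs by at most
$Ct^{-11/10}E^2$ from
\[
t^{-1}C_{j,k,l}^{\alpha,\beta}\binom{\gamma}{\gamma'}
(i\tm_k\xi)^{\alpha+\gamma'}(i\tm_l\xi)^{\beta+\gamma-\gamma'}\sh A_k\sh A_l.
\]
By the binomial theorem and ({\bf a}) again, these expressions add up to
$t^{-1}(im_j\xi)^\gamma p_j(\xi;A)$. In view of \eqref{E}, we conclude that
\[
\jb\xi^3|R(t,\xi)|\le Ct^{-11/10}E(t)^2\le C\eps^2t^{-21/20}.
\]

Condition ({\bf b}) is used only at the next step. It gives
\[
\pa_t\jb{A,HA}_{\C^N}=2\imagpart\jb{i\pa_tA,HA}_{\C^N}
=2\imagpart\jb{R,HA}_{\C^N}\le C|R|\,\jb{A,HA}_{\C^N}^{1/2}.
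\]
Since $\jb\xi^3|A(1,\xi)|\le CE(1)$ by \eqref{int1}, it follows that
\[
\jb\xi^3|A(t,\xi)|\le CE(1)+C\eps^2\int_1^\infty\tau^{-21/20}\,d\tau\le C\eps.
\]
In particular $\|u(t)\|_{L^2}=\|A(t)\|_{L^2}\le C\eps$. Finally, for
$|\gamma|\le3$, the estimates \eqref{asym1}, \eqref{int1} and \eqref{E} give
\[
\|\pa^\gamma u_j(t)\|_{L^\infty}
\le t^{-1}\|(m_j\xi)^\gamma A_j(t)\|_{L^\infty}+Ct^{-11/10}E(t)
\le C\eps\,t^{-1}.
\]
This proves Proposition~\ref{apriori}. \qed

\appendix
\section{Appendix: Proof of Lemma~\ref{local}}

\subsection{Existence and uniqueness}
Replace $F$ by $P_nF$ in \eqref{NLS}. This nonlinearity is Lipschitz on bounded
sets of $H^{11}$, so Picard iteration gives a solution $u^n$, which continues as
long as its $H^{11}$ norm stays bounded. The function $U^n=\sh{(u^n)}$ solves
$\op{L}U^n=P_nQ(U^n,U^n)$.

Fix $\Lambda\ge3\|\sh\varphi\|_{H^{11}}+2$. As long as
$\|U^n\|_{H^{11}}\le\Lambda$, the equation bounds $\pa_tU^n$ in $H^9$ uniformly
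in $n$. Hence Proposition~\ref{energy}, \eqref{Galpha} and \eqref{tame} give
\[
\|U^n(t)\|_{H^{11}}\le3\|\sh\varphi\|_{H^{11}}+C_\Lambda t.
\]
By continuity, all the $U^n$ exist and are bounded by $\Lambda$ on $[0,T]$,
where $T=1/C_\Lambda$.

For $n<n'$, the difference $V=U^n-U^{n'}$ vanishes at $t=0$ and satisfies
\[
\op{L}V=P_nQ(U^n+U^{n'},V)+(P_n-P_{n'})Q(U^{n'},U^{n'}).
\]
The last term is $O(n^{-10})$ in $L^2$. By Proposition~\ref{energy} and
Gronwall's lemma, $(U^n)$ converges in $C([0,T];L^2)$, and by interpolation in
$C([0,T];H^{10})$. The limit $U=\sh u$ solves \eqref{double} and lies in
$L^\infty(0,T;H^{11})\cap C^1([0,T];H^8)$. Proposition~\ref{energy}, applied to
$\pa^\alpha U$, then shows that $U\in C([0,T];H^{11})$.

If $U'$ is another solution with the same data, then
$\op{L}(U-U')=Q(U+U',U-U')$. Proposition~\ref{energy} and Gronwall's lemma give
$U=U'$.

\subsection{Propagation of the weights}
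Let $\varphi\in X$, and let $u\in C([0,T];H^{11})$ be the solution. Constants may
now depend on $T$ and $u$. For $0\le\kappa\le1$, put
$\rho=\jb x/\jb{\kappa x}$. Then $\rho\ge1$, and the first and second
derivatives of $\rho$ are bounded uniformly in $\kappa$. Define
\[
\op{N}_\kappa(t)=\sum_{k=0}^5\ \sum_{|\alpha|\le11-k}
\|\rho^k\pa^\alpha U(t)\|_{L^2}.
\]
This is bounded on $[0,T]$ when $\kappa>0$, and $\op{N}_0$ is equivalent to the
norm of $X$. By \eqref{g} and \eqref{Galpha}, each $V=\rho^k\pa^\alpha U$ in the
sum solves $\op{L}V=Q(2U,V)+G$, where
\[
G=\rho^kG_\alpha+M[\Delta,\rho^k]\pa^\alpha U
-\sum_{a=1}^2(\pa_a\rho^k)\,g_a\pa^\alpha U.
\]
The last two terms vanish if $k=0$. If $k\ge1$, they are bounded pointwise by
$C\sum_{|\beta|\le|\alpha|+1}\rho^{k-1}|\pa^\beta U|$. In the products
\eqref{prod} we have $|\gamma|\le11-k$ and $|\beta|\le6$, so their first factor
is bounded by Sobolev's inequality. Thus $\|G\|_{L^2}\le C\op{N}_\kappa$,
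uniformly in $\kappa$.

For $\kappa>0$, Proposition~\ref{energy} and Gronwall's lemma give
$\op{N}_\kappa(t)\le C\op{N}_0(0)$. Letting $\kappa\to0$, we see that $\op{N}_0$
is bounded on $[0,T]$. Proposition~\ref{energy} therefore applies with
$\kappa=0$ as well, and shows that each $\jb x^k\pa^\alpha U$ is continuous with
values in $L^2$. Hence $u\in C([0,T];X)$. \qed

\end{document}
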